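# A Pauli Exclusion Operator of size-independent strength: molecules and Hooke's atom

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Pauli Exclusion Operator (PEO) made of $N-1$ pair exchanges is considered for $N$ electrons in any dimension. It leaves all antisymmetric states unchanged and raises all others. For Coulomb systems in three dimensions, the coupling that makes the ground state antisymmetric is shown to be bounded by an explicit constant, independent of the numbers of electrons and nuclei. This improves the known criterion for exchange penalties by a factor of order $N$. For the many-electron Hooke's atom at high density the critical coupling is asymptotically twice the Fermi energy. Its order is also determined for Hooke's atom in two dimensions, and its leading term for heavy neutral atoms.

## I. Introduction

The Hamiltonian $H$ of $N$ electrons contains no information about their statistics. On unsymmetrized functions it has states of every permutation symmetry, and the unphysical ones usually lie lowest. Rusin and Zawadzki [1] proposed to dispose of them by adding a Pauli Exclusion Operator (PEO) to $H$. They found it in closed form for two electrons in two dimensions (2D) and illustrated it on Hooke's atom, in which the electrons move in a harmonic trap. For larger $N$ they gave a formal definition and approximations without error bounds. Their operator contains $H$ as a factor. It sends the unphysical states to zero energy, which for Hooke's atom is below the physical ground state.

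Bounded operators serving the same purpose are known. Deflorian *et al.* [2] add the class sum $\gamma\sum_{i<j}\chi_{ij}$, where $\chi_{ij}$ exchanges two particles. Their argument gives an antisymmetric ground state when

$$\gamma>(E_N-E_1)/N,$$

where $E_N$ is the fermionic ground energy and $E_1$ the unrestricted one. Exchange penalties are also used with tensor neural networks [3] and in first-quantized quantum algorithms [4]. The criterion above is the best general one known to us. Since $E_N-E_1$ is typically extensive, it calls for an operator with $N(N-1)/2$ terms and a norm of order $N^2$.

In this work we study

$$H_g=H+gW,\qquad W=\sum_{j=1}^{N-1}\frac{1+\chi_{jN}}2. \tag{1}$$

Let $g_c$ be the smallest $g\ge0$ for which $H_g$ has no spectrum below $E_N$. We prove the following.

1. In 3D, $g_c$ is bounded by an explicit constant. It depends only on the largest nuclear charge, the smallest distance between nuclei, and the Laplacian of the remaining external potential. In particular, $\gamma=O(1/N)$ suffices in the method of Ref. [2].
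2. For the 3D Hooke's atom at high density, $g_c=(2+o(1))\varepsilon_F$, where $\varepsilon_F$ is the Fermi energy. The norm of $g_cW$ is then asymptotically within a factor $10/3$ of the least norm possible for any PEO.
3. For the 2D Hooke's atom $g_c$ is of order $N^{1/3}$. For a neutral atom, $g_c=Z^2+O(Z^{4/3})$.

The central step is a bound on the energy needed to subject *one more* electron to the Pauli principle. This is a difference of two macroscopic energies, and we need it to an accuracy that does not deteriorate with $N$.

Section II treats two electrons and Section III the general case. Section IV contains the examples, and Sections V and VI the discussion and summary. Auxiliary estimates are proved in the appendices.

## II. Two-electron systems

We use atomic units and write $T=-\nabla^2/2$, $v(z)=1/|z|$. In dimension $d=2$ or $3$,

$$H=\sum_{i=1}^N\big(T_i+U(x_i)\big)+\sum_{i<j}v(x_i-x_j) \tag{2}$$

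is defined by its quadratic form on all functions of $N$ positions and spins. Each particle has $q$ spin states, with $q=2$ for electrons. The operator $\chi_{ij}$ exchanges positions and spins, while $\Pi_{ij}$ exchanges positions only.

For $N=2$ let $z=x_1-x_2$. An oscillator state with $l$ quanta has parity $(-1)^l$. This gives the standard closed forms, valid in every dimension,

$$\Pi_{12}=\exp\Big[\frac{i\pi}2\big(z^2-\nabla_z^2-d\big)\Big],\qquad \chi_{12}=\big(\tfrac12+2\,\mathbf s_1\cdot\mathbf s_2\big)\Pi_{12}. \tag{3}$$

The PEO of Ref. [1] amounts to subtracting $H(1+\chi_{12})/2$ from $H$. Equation (1) replaces the factor $-H$ by a constant $g$. The question is how large this constant must be when $N$ grows.

## III. Multi-electron systems

### A. General results

Let $\mathcal H_m$ be the space of $N$-particle functions antisymmetric in particles $1,\dots,m$, with no condition on the others. Let $E_m$ be the bottom of the spectrum of $H$ on $\mathcal H_m$, and put

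$$D=\max_{1\le m<N}(E_{m+1}-E_m). \tag{4}$$

We denote by $\mathcal A$ the projector on the physical space $\mathcal H_N$.

**Proposition 1.** *The operator $W$ commutes with $H$, and its kernel is $\mathcal H_N$. For $g\ge2D$,*

$$H_g\ge E_N+(g/2-D)(1-\mathcal A). \tag{5}$$

*Moreover, for $N/2<m<N$,*

$$2\,\frac{E_N-E_m}{N-m}\le g_c\le2D. \tag{6}$$

*Proof.* Decompose the space according to Young diagrams $\mu$. In each component, $H$ acts on the multiplicity space and $W$ on the irreducible representation. Let $c$ be the length of the first column of $\mu$. By the branching rule, the representation contains a vector antisymmetric in $m$ labels exactly when $c\ge m$. So $E_m$ is the lowest energy among the diagrams with $c\ge m$.

The eigenvalues of the Jucys–Murphy element $\sum_{j<N}\chi_{jN}$ are the contents (column minus row) of the removable boxes of $\mu$ [5]. All contents are at least $1-c$, so $W\ge(N-c)/2$. On this component, therefore,

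$$H_g\ge E_c+g(N-c)/2\ge E_N+(N-c)(g/2-D).$$

This gives Eq. (5), the kernel and the upper bound on $g_c$.

If $c>N/2$, the last box of the first column is removable, so the eigenvalue $(N-c)/2$ occurs. Taking the diagram that realizes $E_m$ gives $\inf H_g\le E_m+g(N-m)/2$, and hence the lower bound. ∎

Thus below $E_N+g/2-D$ the operator $H_g$ has exactly the physical spectrum and states. Averaging Eq. (5) over the choice of the particle labelled $N$ gives the same inequality for $H+(g/N)\sum_{i<j}(1+\chi_{ij})$.

For comparison, any bounded self-adjoint $P$ with $H+P\ge E_N$ satisfies

$$\|P\|\ge E_N-E_1, \tag{7}$$

while $\|gW\|=g(N-1)$.

The eigenvalues of $2W$ are integers between $0$ and $2N-2$. Hence $\mathcal A=\prod_{l=1}^{2N-2}(1-2W/l)$, and the operator defined spectrally in Ref. [1] has the closed form $H(1-\mathcal A)$ for every $N$. The product of all $\chi_{ij}$, also used there, is a single permutation and cannot replace $\mathcal A$.

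### B. Reinsertion of one electron

Fix $m<N$. We call particle $m+1$ the *guest* and give it the label $0$. To estimate $D$, we remove the guest and reinsert it in a randomly chosen small ball. If the ball contains none of the particles $1,\dots,m$, antisymmetrization costs nothing. If it is occupied, the attempt fails, but the move gains Coulomb energy that pays for the failure.

Let $f$ be a real, radial, normalized $H^1$ function vanishing for $|z|\ge r$, and let $f_y=f(\cdot-y)$. Let $\theta(s)$ equal $\pi/2$ for $s\le r$ and $0$ for $s\ge2r$, and be linear in between. For $B>0$ put

$$h(z)=\tfrac12\theta'(|z|)^2+B\sin^2\theta(|z|).$$

**Lemma 2.** *Let $K(x,y)$ be a probability density in $y$ for every $x$. Suppose that, for some constants $A$ and $b$,*

$$\int K(x,y)\,\langle f_y,(T+U)f_y\rangle\,dy\le T+U+A \tag{8}$$

*as operators acting on functions of $x$, and that for all $x,x'$*

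$$\int K(x,y)\,(f^2*v+h)(y-x')\,dy\le v(x-x')+b. \tag{9}$$

*If $\Gamma=A+(N-1)b<B$, then $D\le\Gamma$.*

*Proof.* Take a normalized $\Psi\in\mathcal H_m$ of finite energy. Fixing the position $x$ and spin $\sigma$ of the guest gives a function $\Psi_{x\sigma}$ of the other particles. With $\Theta_y=\theta(\min_{1\le j\le m}|x_j-y|)$, define

$$\Phi=f_y|\sigma\rangle\otimes\cos\Theta_y\,\Psi_{x\sigma},\qquad \Phi'=f_y|\sigma\rangle\otimes\sin\Theta_y\,\Psi_{x\sigma}.$$

Both belong to $\mathcal H_m$, so $\langle\Phi',H\Phi'\rangle\ge E_m\|\Phi'\|^2$.

In $\Phi$ the guest is within distance $r$ of $y$, and particles $1,\dots,m$ are farther away. The $m+1$ terms of $(1-\sum_{j=1}^m\chi_{0j})\Phi\in\mathcal H_{m+1}$ therefore have disjoint supports. Since $H$ is local, this function has the same mean energy as $\Phi$. Hence $\langle\Phi,H\Phi\rangle\ge E_{m+1}\|\Phi\|^2$.

Let $H'$ be the Hamiltonian of all particles but the guest. By the IMS localization formula [6],

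$$\langle\Phi,H\Phi\rangle+\langle\Phi',(H+B)\Phi'\rangle$$

is the expectation in $\Psi_{x\sigma}$ of

$$H'+\langle f_y,(T+U)f_y\rangle+\sum_{j\ne0}(f^2*v)(y-x_j)+\tfrac12|\nabla\Theta_y|^2+B\sin^2\Theta_y .$$

Almost everywhere, the last two terms equal $h(y-x_j)$ for the minimizing $j$. They are thus at most $\sum_{j\neq 0}h(y-x_j)$.

Now sum over $\sigma$ and integrate with $K(x,y)\,dy\,dx$. The squared norms of $\Phi$ and $\Phi'$ give weights $t$ and $1-t$. Equations (8) and (9) yield

$$tE_{m+1}+(1-t)(E_m+B)\le\langle\Psi,H\Psi\rangle+\Gamma .$$

Minimizing over $\Psi$, we obtain $\min(E_{m+1},E_m+B)\le E_m+\Gamma$. Since $B>\Gamma$, the lemma follows. ∎

### C. Molecules and solids

Let $d=3$ and

$$U(x)=U_0(x)-\sum_l\frac{Z_l}{|x-R_l|}.$$

There may be any finite number of nuclei, with $0<Z_l\le Z$ and $|R_l-R_{l'}|\ge\delta$. The potential $U_0$ is continuous and bounded below, and $\nabla^2U_0\le\Lambda_0$ as a distribution, with $\Lambda_0\ge0$. This includes harmonic traps and jellium backgrounds. Put

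$$\Lambda=\Lambda_0+24Z/\delta^3,\qquad \nu=Z^2/2+Z/\delta,$$

with $\delta=\infty$ for one nucleus and $Z=0$ for none.

**Theorem 3.** *For every $N$, and every $r>0$ with $\Lambda r^3<2/3$,*

$$D\le\frac{\nu+5r^{-2}+4\Lambda r+5\Lambda r^2}{1-\frac32\Lambda r^3}. \tag{10}$$

*In particular,*

$$g_c\le2D\le4\nu+54\Lambda^{2/3}+10\Lambda^{1/3}, \tag{11}$$

*and $D\le\nu$ when $\Lambda=0$.*

*Proof.* Appendix A gives a splitting $U=U_1-V$ with $\nabla^2U_1\le\Lambda$ and $0\le V\le T+\nu$. For a radial probability density $\psi$, the mean value inequality gives

$$\psi*v\le v,\qquad \psi*U_1\le U_1+\frac\Lambda6\int|z|^2\psi\,dz. \tag{12}$$

Let $Y(z)=e^{-\kappa|z|}/|z|$ and $\varphi=\kappa^2Y/4\pi$. Then $\varphi$ is a probability density, and

$$\varphi*v=v-Y,\qquad \int|z|^2\varphi\,dz=6/\kappa^2. \tag{13}$$

Take $K(x,y)=\varphi(y-x)$, and let $f$ be the Dirichlet ground state of the ball. We drop $-V$ after the move and use $U_1\le T+U+\nu$ before it. By Eq. (12) with $\psi=\varphi*f^2$, condition (8) holds with

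$$A=\nu+\frac{\pi^2}{2r^2}+\Lambda\Big(\kappa^{-2}+\frac{r^2}6\Big).$$

Condition (9) holds with $b=0$ provided that $\varphi*h\le Y$. The mean of $Y$ over a sphere of radius $s$ about $z$ is at most $Y(z)\sinh(\kappa s)/(\kappa s)$. Also,

$$\frac1{4\pi}\int h\,dz=\frac{7\pi^2}{24}r+\Big(\frac32-\frac3{\pi^2}\Big)Br^3\le2.9\,r+1.2\,Br^3 .$$

Choose $\kappa^{-2}=4r^2+4r+\frac32Br^3$. Then $2\kappa r\le1$, and

$$\varphi*h\le\kappa^2\sinh(1)\,(2.9\,r+1.2\,Br^3)\,Y\le Y.$$

With this choice,

$$A\le\nu+5r^{-2}+4\Lambda r+5\Lambda r^2+\tfrac32\Lambda r^3B.$$

Hence $A<B$ whenever $B$ exceeds the right side of Eq. (10), and Lemma 2 proves that bound. The last two claims follow by taking $r^3=1/(3\Lambda)$, or $r\to\infty$ if $\Lambda=0$. ∎

### D. High densities

Without point nuclei the leading constant can be made sharp. Write $\Lambda=4\pi n$, and let $p_F=(6\pi^2n/q)^{1/3}$ and $\varepsilon_F=p_F^2/2$.

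**Theorem 4.** *Let $U$ be continuous and bounded below, with $\nabla^2U\le4\pi n$. Then*

$$D\le(1+o(1))\,\varepsilon_F\qquad(n\to\infty), \tag{14}$$

*uniformly in $N$ and $U$.*

*Proof.* Adding $t|x|^2$ to $U$ and letting $t\downarrow0$ at the end, we may assume that the spectrum is discrete. We measure lengths in units of $1/p_F$ and energies in units of $p_F^2$. The interaction becomes $\alpha v$ with $\alpha=1/p_F\le1$, and

$$\nabla^2U\le4\pi\alpha n_0,\qquad n_0=\frac q{6\pi^2}.$$

Theorem 3 gives $D\le C$, and we must show $D\le\frac12+o(1)$ as $\alpha\to0$. Constants $C$ depend only on $q$.

Let $\Psi$ be a normalized ground state in $\mathcal H_m$, with expectations $\langle\cdot\rangle$. Sums over $j$ run from $1$ to $m$.

*Step 1: the guest is slow and sees a density at most $n_0$.* Let $\Phi$ be antisymmetric in $m'$ particles, none of which is particle $i$. As in Lemma 2, but without cutoffs, replace particle $i$ by a Gaussian orbital of width $\alpha^{-1/4}$ centred at its position. The new states have energy at least $E_{m'}$, so Eq. (12) gives

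$$\langle\Phi,T_i\Phi\rangle\le\langle\Phi,(H-E_{m'})\Phi\rangle+C\alpha^{1/2}\|\Phi\|^2. \tag{15}$$

In particular, $\|\nabla_0\Psi\|^2\le C\alpha^{1/2}$.

Next, translate the guest in $\Psi$ by a random vector with density $\varphi$, taking $\kappa=1$. The kinetic energy is unchanged, and the total energy cannot decrease. Equations (12) and (13) give $\alpha\sum_j\langle Y(x_0-x_j)\rangle\le4\pi\alpha n_0$, that is,

$$\sum_j\langle\varphi(x_0-x_j)\rangle\le n_0. \tag{16}$$

*Step 2: the guest has few neighbours.* Put

$$\eta(z)=(1+z^2)^{-2},\qquad \eta_j=\eta(x_0-x_j),\qquad \mathcal N=1+\sum_j\eta_j.$$

We have $|\nabla\eta|\le2\eta$. Hence for $0\le s\le1$ the functions $F=\mathcal N^s$ and $F=\mathcal N^s\eta_j^{1/2}$ satisfy $|\nabla F|^2\le CF^2$, with the gradient taken in all coordinates. The eigenvalue equation then gives

$$\langle F\Psi,(H-E_m)F\Psi\rangle=\tfrac12\langle|\nabla F|^2\rangle\le C\langle F^2\rangle. \tag{17}$$

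For $m\ge2$, take $F=\mathcal N^s\eta_j^{1/2}$ and apply Eq. (15) with $i=j$ and $m'=m-1$. Using $E_m-E_{m-1}\le C$ and summing over $j$, we find

$$\sum_j\|\eta_j^{1/2}\nabla_j(\mathcal N^s\Psi)\|^2\le C_1\langle\mathcal N^{2s+1}\rangle .$$

By the exclusion inequality (A1), the left side is at least $(C_1+1)\langle\mathcal N^{2s+1}\rangle-C\langle\mathcal N^{2s}\rangle$. Taking $s=0$ and then $s=1/2$ yields $\langle\mathcal N^2\rangle\le C$. For $m=1$ this bound is trivial.

Equations (15) and (17) with $F=\mathcal N$ and $i=0$ now give $\|\mathcal N\nabla_0\Psi\|\le C$. Consequently,

$$\tau:=\sum_j\|\eta_j^{1/2}\nabla_0\Psi\|^2\le\|\nabla_0\Psi\|\,\|\mathcal N\nabla_0\Psi\|\le C\alpha^{1/4}. \tag{18}$$

*Step 3: a trial state.* Let $J=\sum_j\chi_{0j}$. On $\mathcal H_m$, the operator $1-J$ is $m+1$ times the projector on $\mathcal H_{m+1}$, and it commutes with $H$. Put $\Phi=e^{ip\cdot x_0}u\Psi$, where $u$ is a unitary matrix acting on the spin of the guest. Then

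$$(E_{m+1}-E_m)\langle\Phi,(1-J)\Phi\rangle\le\langle\Phi,(1-J)(H-E_m)\Phi\rangle. \tag{19}$$

All potentials drop out of the right side, because

$$(H-E_m)\Phi=e^{ip\cdot x_0}u\,\big(p^2/2-ip\cdot\nabla_0\big)\Psi .$$

Fix $\epsilon>0$. Choose a smooth radial $w$ with $0\le w\le1$, equal to $1$ for $|p|\le1+\epsilon$ and to $0$ for $|p|\ge1+2\epsilon$. Let

$$k(z)=(2\pi)^{-3}\int w(p)e^{ip\cdot z}dp.$$

We integrate Eq. (19) with $w(p)\,dp/(2\pi)^3$ and average over $u$ with the Haar measure. The average of $u^\dagger\otimes u$ is the spin exchange divided by $q$. So the nonnegative quantity $\langle\Phi,(1-J)\Phi\rangle$ integrates to

$$Q=k(0)-\frac1q\sum_j\langle\Psi,k(x_0-x_j)\Pi_{0j}\Psi\rangle .$$

Since $w$ is even, the term containing $p\cdot\nabla_0$ integrates to

$$-\frac1q\sum_j\langle\Psi,\nabla k(x_0-x_j)\cdot\Pi_{0j}\nabla_0\Psi\rangle .$$

As $|k|+|\nabla k|\le C_\epsilon\eta$, its modulus is at most $C_\epsilon\langle\mathcal N\rangle^{1/2}\tau^{1/2}$. Therefore

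$$\Big[E_{m+1}-E_m-\tfrac12(1+2\epsilon)^2\Big]Q\le C_\epsilon\alpha^{1/8}. \tag{20}$$

*Step 4: $Q$ is not small.* Define $\Psi_j=\int\varphi(x_0-x_j)\Psi\,dx_0$, which depends on all spins and on all positions except $x_0$. Jensen's inequality and Eq. (16) give $\sum_j\|\Psi_j\|^2\le n_0$. The Poincaré inequality (A2), applied in $x_0$, gives

$$\sum_j\int|k(x_0-x_j)|\,|\Psi-\Psi_j|^2\le C_\epsilon\tau .$$

We may therefore replace both factors $\Psi$ by $\Psi_j$ in the $j$th term of $Q$. The total error is at most $C_\epsilon(\langle\mathcal N\rangle^{1/2}\tau^{1/2}+\tau)$.

After this replacement, the $j$th term is the expectation in $\Psi_j$ of convolution with $k$ in the variable $x_j$. That operator is the Fourier multiplier $w\le1$. Hence

$$Q\ge k(0)-\frac{n_0}q-C_\epsilon\alpha^{1/8}\ge\frac{(1+\epsilon)^3-1}{6\pi^2}-C_\epsilon\alpha^{1/8}.$$

For small $\alpha$, Eq. (20) now gives $D\le\frac12(1+2\epsilon)^2+C'_\epsilon\alpha^{1/8}$. As $\epsilon$ is arbitrary, the theorem follows. ∎

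## IV. Examples for Hooke's atom and neutral atoms

For Hooke's atom, $U=\omega^2x^2/2$. Put

$$R=(N/\omega^2)^{1/3},\qquad \mathcal C(\rho)=\tfrac12\int\rho\,(v*\rho),\qquad \mathcal E(\rho)=\int U\rho+\mathcal C(\rho).$$

Let $E_{cl}$ be the infimum of $\mathcal E$ over densities $\rho\ge0$ of mass $N$.

We use two published inequalities for an antisymmetric state with density $\rho$ and kinetic energy $\mathcal T$. The Lieb–Thirring inequality states that $\mathcal T\ge c\int\rho^{1+2/d}$ [7]. The Lieb–Oxford inequality states that the repulsion is at least $\mathcal C(\rho)-C\int\rho^{1+1/d}$; see Ref. [7] for $d=3$ and Ref. [8] for $d=2$. Since $\int\rho^{1+1/d}\le(N\int\rho^{1+2/d})^{1/2}$, they imply

$$\langle H\rangle\ge(1-\epsilon)\mathcal T+\mathcal E(\rho)-CN/\epsilon,\qquad 0<\epsilon<1. \tag{21}$$

### A. Hooke's atom in 3D

Here $n=3\omega^2/4\pi$. We show that, as $\omega\to\infty$ and uniformly in $N\ge\omega^2$,

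$$g_c=(2+o(1))\,\varepsilon_F. \tag{22}$$

For $q=2$ this reads $g_c\sim(9\pi\omega^2/4)^{2/3}$. The upper bound follows from Eqs. (6) and (14). For the lower bound we estimate $E_m$ and $E_N$ by standard Thomas–Fermi arguments.

Let $\rho_0$ be the uniform density $n$ on the ball $|x|<R$. The potential $U+v*\rho_0$ is constant on this ball and larger outside. Hence $E_{cl}=\mathcal E(\rho_0)$ and

$$\mathcal E(\rho)\ge E_{cl}+\mathcal C(\rho-\rho_0).$$

*Upper bound on $E_m$.* Let $m=\beta N$, and let $G$ be the oscillator ground state. For every spin, fill the coherent states $e^{ip\cdot x}G(x-y)$ with $|y|<R$ and $|p|<\beta^{1/3}p_F$. This gives a one-body density matrix between $0$ and $1$, with trace $m$ and density $\beta\rho_0*G^2$. By Lieb's variational principle [9], it belongs to an antisymmetric mixed state whose repulsion does not exceed the direct energy.

Put the other particles in the orbital $(\rho_0*G^2/N)^{1/2}$. By convexity, its kinetic energy is at most that of $G$. Convolution with $G^2$ does not increase $\mathcal C$, so

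$$E_m\le E_{cl}+\tfrac35\beta^{5/3}N\varepsilon_F+\tfrac32N\omega. \tag{23}$$

*Lower bound on $E_N$.* Take a smooth $\zeta$ with $0\le\zeta\le1$, supported in the unit ball, and put $\mathcal V=\varepsilon_F\zeta(x/R)$. Completing the square gives

$$\int\mathcal V(\rho-\rho_0)+\mathcal C(\rho-\rho_0)\ge-\frac1{8\pi}\int|\nabla\mathcal V|^2=-C_\zeta\varepsilon_F^2R.$$

The right side is $o(N\varepsilon_F)$, because $R\ge1$ and $N\varepsilon_F\propto\varepsilon_F^{5/2}R^3$.

The quantity $(1-\epsilon)\mathcal T-\int\mathcal V\rho$ is at least the sum of the negative eigenvalues of $(1-\epsilon)T-\mathcal V$. Since $p_FR\propto N^{1/3}\to\infty$, Weyl's law [10] shows that this sum is asymptotic to

$$-\tfrac25(1-\epsilon)^{-3/2}\,n\varepsilon_F\int\zeta(x/R)^{5/2}dx .$$

We insert these bounds in Eq. (21) and take $\omega\to\infty$. Then we let $\epsilon\to0$ and $\zeta\to1$ on the ball. The result is

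$$E_N\ge E_{cl}+\big(\tfrac35-o(1)\big)N\varepsilon_F. \tag{24}$$

For $\beta$ tending to a limit in $(1/2,1)$, Eqs. (6), (23) and (24) give

$$\liminf\frac{g_c}{\varepsilon_F}\ge\frac65\,\frac{1-\beta^{5/3}}{1-\beta}.$$

Letting $\beta\to1$ proves Eq. (22).

The case $m=1$ gives $E_N-E_1\ge(\frac35-o(1))N\varepsilon_F$. By Eq. (7), every bounded PEO has at least this norm, while $\|g_cW\|=(2+o(1))N\varepsilon_F$. In this example the criterion of Ref. [2] asks for $\gamma\gtrsim\frac35\varepsilon_F$, whereas $\gamma=(2+o(1))\varepsilon_F/N$ is enough.

### B. Hooke's atom in 2D

The density of the planar atom grows with $N$, and its Fermi energy is of order $\varepsilon_2=N/R^2=\omega^{4/3}N^{1/3}$. For every fixed $\omega$ and all sufficiently large $N$,

$$c\,\varepsilon_2\le g_c\le4200\,\varepsilon_2, \tag{25}$$

where $c>0$ depends only on $q$. The upper bound is proved in Appendix B.

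For the lower bound, put all particles in the orbital $(\rho*G^2/N)^{1/2}$ and minimize over $\rho$. As above, this gives $E_1\le E_{cl}+N\omega$. By scaling, $E_{cl}=c_2N\varepsilon_2R$ with an absolute constant $c_2>0$.

Now apply Eq. (21) with $\epsilon=1/2$ to the fermionic ground state. There are two cases.

- If $\int U\rho\ge2E_{cl}$, then $\mathcal E(\rho)-E_{cl}\ge c_2N\varepsilon_2R$.
- Otherwise half of the mass lies within distance $\sqrt{8c_2}\,R$ of the origin. Then $\mathcal T\ge c\int\rho^2\ge c'N\varepsilon_2$.

In both cases $E_N-E_1\ge N(c''\varepsilon_2-C-\omega)$ for $R\ge1$. Equation (7) with $P=g_cW$ completes the proof.

### C. Neutral atoms

For $U=-Z/|x|$ in 3D and $N=Z\ge3$,

$$Z^2-CZ^{4/3}\le g_c\le Z^2. \tag{26}$$

The upper bound is the case $\Lambda=0$ of Theorem 3.

For the lower bound, comparison with hydrogenic levels shows that $|E_N|$ and the kinetic energy of the ground state are $O(Z^{7/3})$. The Lieb–Thirring and Hölder inequalities then give

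$$v*\rho\le CN^{1/6}\Big(\int\rho^{5/3}\Big)^{1/2}\le CZ^{4/3}.$$

Tracing out one electron leaves a state of energy at most $(1-1/N)E_N$. Adding a guest in the $1s$ orbital gives $E_{N-1}\le E_N-Z^2/2+CZ^{4/3}$. Equation (6) with $m=N-1$ finishes the proof.

## V. Discussion

Equation (5) makes $H_g$ suitable for minimization over arbitrary trial functions. For $g>2D$ and any normalized $\Phi$, the mean energy is an upper bound on $E_N$, and

$$\|(1-\mathcal A)\Phi\|^2\le\frac{\langle\Phi,H_g\Phi\rangle-E_N}{g/2-D}.$$

The number of terms in $W$ cannot be reduced. Fewer than $N-1$ pairs form a disconnected graph, and the corresponding penalty also vanishes on products of separately antisymmetrized groups.

The bound on $D$ has a further physical consequence. Take $q=1$ in the definition of $E_m$. An electronic state with $m$ spins up then has energy at least $E_m\ge E_N-(N-m)D$. A Zeeman splitting larger than $D$ therefore polarizes the ground state completely, whatever the size of the molecule or solid.

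Several ingredients are borrowed. The penalty method is that of Refs. [2–4], and the spectrum of $W$ is classical [5]. Lowering the Coulomb energy by averaging one particle over spheres goes back to Lieb's separation argument for classical gases, and was developed into a general method by Thoma [11]. The identity for $1-J$ is standard. It was recently used to enlarge an antisymmetric register by a test that may succeed or fail [12], without reference to energy. The new results are Lemma 2, Theorems 3 and 4, and the values of $g_c$ in Section IV.

The results have limitations. For finite $g$ the unphysical states are raised, not removed, so only the window below $E_N+g/2-D$ is guaranteed to be free of them. The numerical constants in Eqs. (11) and (25) are not optimal. Theorem 4 does not cover point nuclei, and spin–orbit coupling is not treated.

## VI. Summary

A sum of $N-1$ pair exchanges enforces the Pauli principle exactly on the low-lying spectrum of $N$ electrons. For 3D Coulomb systems with separated nuclei of bounded charge, its coupling can be chosen independently of the size of the system. The critical coupling is asymptotic to $2\varepsilon_F$ for the dense 3D Hooke's atom and to $Z^2$ for neutral atoms. For the 2D Hooke's atom it is of order $\omega^{4/3}N^{1/3}$.

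## Appendix A: Auxiliary inequalities

**Splitting of the potential.** Spread each nucleus uniformly over a ball of radius $s_0=\delta/2$. Let $U_1$ be $U_0$ plus the potential of the spread nuclei. The balls are disjoint, so $\nabla^2U_1\le\Lambda_0+3Z/s_0^3=\Lambda$. The difference $V=U_1-U$ vanishes outside the balls. At distance $s<s_0$ from $R_l$,

$$V=Z_l\Big(\frac1s-\frac3{2s_0}+\frac{s^2}{2s_0^3}\Big)\ge0 .$$

Let $\mathbf a$ be the outward radial field of magnitude $Z_l(1-s/s_0)$ in each ball, and zero elsewhere. Expanding $\|(\nabla+\mathbf a)u\|^2\ge0$ gives $T\ge\frac12(\operatorname{div}\mathbf a-\mathbf a^2)$. In each ball,

$$\tfrac12\operatorname{div}\mathbf a=Z_l\Big(\frac1s-\frac3{2s_0}\Big)\ge V-\frac Z\delta,\qquad \mathbf a^2\le Z^2.$$

Hence $V\le T+\nu$. For one nucleus, take $U_1=U_0$ and use the hydrogen ground energy.

**Weighted exclusion.** For every $M$ there is $C_M$ such that, for $\Phi\in\mathcal H_m$,

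$$\sum_{j=1}^m\|\eta_j^{1/2}\nabla_j\Phi\|^2\ge M\langle\Phi,\mathcal N\Phi\rangle-C_M\|\Phi\|^2. \tag{A1}$$

We follow the local argument of Dyson and Lenard [13]. Fix $x_0$ and tile space by cubes of side $\ell\le1/6$. On each cube $\eta(x_0-\cdot)$ varies by a factor less than $2$, and we replace it by its minimum. The Neumann gap of a cube is $\pi^2/\ell^2$, and its constant mode holds at most $q$ fermions. The left side is therefore at least

$$\frac{\pi^2}{\ell^2}\Big[\tfrac12\langle\Phi,(\mathcal N-1)\Phi\rangle-q\ell^{-3}\|\eta\|_1\|\Phi\|^2\Big].$$

Choosing $\ell$ small gives Eq. (A1).

**Weighted Poincaré inequality.** For $u\in H^1(\mathbb R^3)$, with $k$ and $\varphi$ as in Section III D,

$$\int|k|\,\Big|u-\int\varphi u\Big|^2\le C_\epsilon\int\eta|\nabla u|^2. \tag{A2}$$

Let $\bar u$ be the mean of $u$ over the unit ball. For $L\ge1$, the usual Poincaré inequality gives

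$$\int_{|z|<L}|u-\bar u|^2\le CL^5\int_{|z|<L}|\nabla u|^2\le CL^9\int\eta|\nabla u|^2 .$$

Summing over dyadic shells bounds $\int\lambda|u-\bar u|^2$ by a multiple of $\int\eta|\nabla u|^2$, for any bounded weight $\lambda$ that decays faster than all powers. We use this with $\lambda=|k|$ and $\lambda=e^{-|z|}$. Finally,

$$\Big|\int\varphi u-\bar u\Big|^2\le\int\varphi^2e^{|z|}\int e^{-|z|}|u-\bar u|^2,$$

and the first factor is finite. This proves Eq. (A2).

## Appendix B: Reinsertion in two dimensions

In the plane $v$ is not superharmonic, so a different jump is needed. Assume $R\ge32$ and $\varepsilon_2\ge1$, and recall that $\varepsilon_2=\omega^2R$. Put

$$a=300,\qquad r^{-2}=a\varepsilon_2,\qquad B=7a\varepsilon_2,\qquad f\propto(1-z^2/r^2)_+ .$$

Then $\langle f,Tf\rangle=3/r^2$ and $\|h\|_1\le3\pi^3/8+28\pi<32\pi$.

Let $S(z)=(z^2+a^2)^{1/2}$, and let $P=a/(2\pi S^3)$ be the Poisson kernel. It satisfies $P*v=1/S$, and its mass outside the disc of radius $R$ is $t\le a/R$. Define

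$$K(x,y)=P(y-x)\,\mathbf 1_{|y-x|<R}+\frac t{\pi R^2}\,\mathbf 1_{|y|<R}.$$

Since $\int_{|z|<R}z^2P\le aR$, we have $\int K(x,y)\,y^2dy\le x^2+\frac32aR$. So Eq. (8) holds with

$$A=3a\varepsilon_2+\tfrac34a\varepsilon_2+\frac1{2aR}.$$

For $|z'|\le2r$ we have $S(z+z')\ge S(z)/2$. The Hessian of $1/S$ has norm at most $2/S^3$, and $f^2$ is even. Taylor's formula therefore gives

$$P*(f^2*v+h)\le\frac1S+\frac{8r^2+128a}{S^3}\le\frac1S+\frac{a^2}{2S^3}\le v .$$

The mean of $f^2*v+h$ over any disc of radius $R$ is at most $2/R+32/R^2\le3/R$. So Eq. (9) holds with $b=3a/R^2$. Altogether,

$$\Gamma\le\tfrac{27}4a\varepsilon_2+\frac1{2aR}<B.$$

Lemma 2 gives $D\le2100\,\varepsilon_2$, and Eq. (6) gives the upper bound in Eq. (25).
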